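\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\M}{\mathbb{M}}

\begin{document}

\title[Chebyshev's bias without the explicit formula]{Chebyshev's bias for infinitely many $L$-functions \\ without the explicit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devin proved, under the Riemann Hypothesis, that a prime number race governed by infinitely many $L$-functions has a limiting logarithmic distribution; she computed its mean and variance and bounded its tails.
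We give a short proof of this theorem in which Plancherel's identity replaces the explicit formula.
The proof works under a weaker summability condition, and it does not use the Riemann Hypothesis for the second moment $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

Write a prime $p\equiv 1 \bmod 4$ as the norm of a Gaussian integer.
Hecke \cite{Hecke} showed that the arguments of these Gaussian integers are equidistributed.
To look for a bias behind this equidistribution, one sums a test function over the arguments and expands it in a Fourier series, and each Fourier mode brings its own $L$-function.
Sarnak \cite{Sarnak} had met the same situation with the symmetric powers of an elliptic curve.
The main theorem of Devin's paper \cite[Th.~2.2]{Devin21} covers such races in general: the normalized counting function has a limiting logarithmic distribution, with explicit mean and variance and with rapidly decreasing tails.

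Results of this kind go back to Cram\'er \cite{Cramer}, Wintner \cite{Wintner}, and Rubinstein and Sarnak \cite{RS}; see \cite{ANS,Devin20,Ng} for general versions and \cite{BHU} for a quantitative one.
They start from an explicit formula, and the proof in \cite{Devin21} follows this route.
It takes from \cite{Devin20} a truncated explicit formula, together with a mean square estimate for the sum over the high zeros.
It evaluates the contribution of the squares of primes by a prime number theorem for two further $L$-functions, and removes the weight $\log p$ by partial summation and a second use of the explicit formula.
It then truncates the family at a point depending on the height of the zeros, and concludes with the Kronecker--Weyl theorem and the theory of Besicovitch almost periodic functions.

In this paper we dispense with all of these steps.
The Mellin transform of the counting function is essentially $-L'(s)/(sL(s))$.
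By Plancherel's identity, the logarithmic mean square of a function is controlled by $\delta$ times the integral of the squared modulus of its transform on the line $\re s=\frac12+\delta$, as $\delta\to0$.
Since
\begin{equation}\label{Eq pole}
\delta\int_{\mathbf{R}}\frac{\diff t}{\lvert \delta+it\rvert^{2}}=\pi,
\end{equation}
a simple pole on the critical line makes a bounded contribution, while anything that stays bounded in $L^2$ makes none.
So we subtract the poles of height at most $T$ and estimate the others by the triangle inequality.
No contour is moved, and no conditionally convergent sum over zeros appears.
The only arithmetic inputs are Chebyshev's upper bound and the textbook local description of $L'/L$.

Using Plancherel's identity to bound mean squares of sums over primes is a classical idea, see Selberg \cite{Selberg} and \cite[\S5.1]{MV}; our point is that it yields the whole approximation needed here, uniformly in the $L$-function.
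The passage from that approximation to the distribution, which we also prove in full, follows ideas of \cite{Wintner} and \cite[\S2]{ANS}.
Bounding the tails by separating low and high zeros is the idea of \cite[Th.~1.2]{RS}.

Section~\ref{Sec statement} contains the setting and the statement of the theorem.
The two textbook results on which we rely are recalled in Section~\ref{Sec tools}, and the proof is in Section~\ref{Sec proof}.
Appendix~\ref{App ramified} concerns a convention at the ramified primes.

\section{Chebyshev's bias for a sequence of $L$-functions}\label{Sec statement}

\subsection{Setting}

Following \cite[Def.~1.1]{Devin20}, an \emph{analytic $L$-function} of degree $d\geq1$ and conductor $q(f)$ is a function $L(f,s)$ with the three properties below.
\begin{enumerate}[label=(\roman*)]
\item\label{Hyp Euler} For $\re s>1$,
\[L(f,s)=\sum_{n\geq1}\lambda_f(n)n^{-s}=\prod_p\prod_{j=1}^d\big(1-\alpha_j(p)p^{-s}\big)^{-1},\]
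and the Ramanujan--Petersson condition holds: $\lvert\alpha_j(p)\rvert\leq1$, with equality if $p\nmid q(f)$.\footnote{The bound at the ramified primes belongs to the usual form of this condition, but it is not spelled out in \cite{Devin20}. Appendix~\ref{App ramified} shows that we recover \cite[Th.~2.2]{Devin21} without it as well.}
\item There are $\kappa_j\in\mathbf{C}$ with $\re\kappa_j>-1$ such that
\[\Lambda(f,s)=q(f)^{s/2}\pi^{-ds/2}\prod_{j=1}^d\Gamma\Big(\frac{s+\kappa_j}{2}\Big)L(f,s)\]
is meromorphic of order $1$, has no pole outside $\lbrace0,1\rbrace$, and satisfies the equation $\Lambda(f,s)=\epsilon(f)\Lambda(\overline f,1-s)$ with $\lvert\epsilon(f)\rvert=1$.
\item\label{Hyp second} The \emph{second moment} $L(f^{(2)},s)=\prod_p\prod_j(1-\alpha_j(p)^2p^{-s})^{-1}$ extends meromorphically to a neighbourhood of $\re s\geq1$, where it has no zero or pole except possibly at $s=1$.
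\end{enumerate}
The $L$-function is \emph{real} if all the $\lambda_f(n)$ are real.
As in \cite{Devin20}, the \emph{Riemann Hypothesis} for $L(f,\cdot)$ says that it has no zero with $\re s>\frac12$.
The \emph{analytic conductor} is $\q(f)=q(f)\prod_j(\lvert\kappa_j\rvert+3)\geq3^d$.
For real $s>1$, the logarithmic derivatives of $L(f,s)$ and $L(f^{(2)},s)$ are at most $d\lvert\zeta'(s)/\zeta(s)\rvert$ in absolute value. Letting $s\to1$, we get
\begin{equation}\label{Eq orders}
\lvert\ord_{s=1}L(f,s)\rvert,\ \lvert\ord_{s=1}L(f^{(2)},s)\rvert\ \leq\ d\ \leq\ \log\q(f).
\end{equation}

We take $\Li(x)=\int_2^x\diff u/\log u$ for $x\geq2$, and $\Li(x)=0$ for $x<2$.
Another choice of the constant of integration would change the function studied below by $o(1)$, with no effect on its distribution.

\begin{defi}
For a function $F$ on $[1,\infty)$, let $\M_Y(F)=\frac1Y\int_0^YF(e^y)\diff y$.
A probability measure $\mu$ on $\mathbf{R}$ is the \emph{limiting logarithmic distribution} of a real function $F$ if $\M_Y(g\circ F)\to\int g\diff\mu$ as $Y\to\infty$, for every bounded Lipschitz function $g$.
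\end{defi}

\subsection{Statement of the main result}

\begin{theo}\label{Th main}
Let $L(f_m,\cdot)$, $m\geq0$, be real analytic $L$-functions satisfying the Riemann Hypothesis, and let $c_m$ be real numbers, not all zero, such that
\[K:=\sum_{m\geq0}\lvert c_m\rvert\log\q(f_m)<\infty.\]
For $\gamma\in\mathbf{R}$, put $\ord(\gamma)=\sum_{m}c_m\ord_{s=\frac12+i\gamma}L(f_m,s)$. Then
\[E(x):=\frac{\log x}{\sqrt x}\Bigg(\sum_{p\leq x}\sum_{m\geq0}c_m\lambda_{f_m}(p)+\sum_{m\geq0}c_m\ord_{s=1}(L(f_m,s))\Li(x)\Bigg)\]
has a limiting logarithmic distribution $\mu$, whose mean and variance are
\begin{align*}
\mathbb{E}(\mu)&=\sum_{m\geq0}c_m\Big(\ord_{s=1}L(f_m^{(2)},s)-2\ord_{s=\frac12}L(f_m,s)\Big),\\
\Var(\mu)&=2\sum_{\gamma>0}\frac{\lvert\ord(\gamma)\rvert^2}{\frac14+\gamma^2}<\infty.
\end{align*}
Furthermore, for an absolute constant $a>0$ and all $R>0$,
\[\mu\big(\mathbf{R}\smallsetminus[-R,R]\big)\leq3\exp\big(-a\sqrt{R/K}\big).\]
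\end{theo}

This contains \cite[Th.~2.2]{Devin21}, where it is also assumed that the second moments satisfy the Riemann Hypothesis and that $\sum_m\lvert c_m\rvert d_m\log\q(f_m)$ converges, $d_m$ being the degree of $L(f_m,\cdot)$.
Dropping $d_m$ matters when the degrees are unbounded.
For the symmetric powers of an elliptic curve discussed after that theorem, one has $d_m=m+1$ and $\log\q(f_m)\ll m\log m$ as $m\to\infty$, so the condition $c_m\ll m^{-3-\eta}$, $\eta>0$, relaxes to $c_m\ll m^{-2-\eta}$.

\section{Logarithmic derivatives and Mellin transforms}\label{Sec tools}

From now on we write
\[s=\tfrac12+\delta+it,\qquad\delta>0,\quad t\in\mathbf{R}.\]
Implied constants are absolute unless a subscript says otherwise.

\subsection{The logarithmic derivative near the critical line}

\begin{lem}[{\cite[Prop.~5.7]{IK}}]\label{Lem zeros}
Let $L(f,\cdot)$ be an analytic $L$-function satisfying the Riemann Hypothesis, and let $\rho$ run over its zeros of positive real part, with multiplicity.
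Put $r=\ord_{s=1}L(f,s)$ and $\ell(t)=\log\q(f)\log(\lvert t\rvert+3)$.
For every $t$ there are $O(\ell(t))$ zeros with $\lvert\im\rho-t\rvert\leq1$, and for $0<\delta\leq1$,
\[\frac{L'}{L}(f,s)=\frac{r}{s-1}+\sum_{\lvert s-\rho\rvert<1/2}\frac1{s-\rho}+O(\ell(t)).\]
\end{lem}

The bounds in \cite{IK} are $O\big(\log(\q(f)(\lvert t\rvert+3)^d)\big)$, which is $O(\ell(t))$ by \eqref{Eq orders}.
The formula there lists the $d$ points $-\kappa_j$ apart from the zeros of $\Lambda(f,\cdot)$.
It also displays a term $r/s$ and the terms at distance between $\frac12$ and $1$ from $s$, which we have put in the error.

\subsection{Plancherel's identity}

For a measurable function $F:[1,\infty)\to\mathbf{C}$ of at most polynomial growth, let
\[\widehat F(s)=\int_1^\infty F(x)x^{-s-\frac12}\diff x\quad(\re s\text{ large}),\qquad
\lVert F\rVert_\delta^2=2\delta\int_0^\infty\lvert F(e^y)\rvert^2e^{-2\delta y}\diff y.\]
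The transform of $x^{i\gamma}$ is $(s-\frac12-i\gamma)^{-1}$, and clearly
\begin{equation}\label{Eq Abel}
\lVert F\rVert_\delta\leq\sup\lvert F\rvert,\qquad\M_Y(\lvert F\rvert^2)\leq e\,\lVert F\rVert_{1/(2Y)}^2.
\end{equation}

\begin{lem}[Plancherel, Paley--Wiener]\label{Lem Plancherel}
Suppose that $F$ is bounded, or that $\widehat F$ extends holomorphically to $\re s>\frac12$ with $\sup_{\delta\geq\delta_0}\int_{\mathbf{R}}\lvert\widehat F(s)\rvert^2\diff t<\infty$ for each $\delta_0>0$.
Then, for all $\delta>0$,
\[\lVert F\rVert_\delta^2=\frac\delta\pi\int_{\mathbf{R}}\lvert\widehat F(s)\rvert^2\diff t.\]
\end{lem}

This is Plancherel's identity for $F(e^y)e^{-\delta y}$, which applies once $F(e^y)e^{-\delta_0y}$ is known to lie in $L^2(0,\infty)$ for every $\delta_0>0$.
That is obvious in the first case.
In the second, the Paley--Wiener theorem \cite[Th.~19.2]{Rudin} says that $z\mapsto\widehat F(\frac12+\delta_0+z)$ is the Laplace transform of a function in $L^2(0,\infty)$, and this function is $F(e^y)e^{-\delta_0y}$ because the Laplace transform is injective.

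\section{Proof of Theorem~\ref{Th main}}\label{Sec proof}

For a single $L$-function, with $r=\ord_{s=1}L(f,s)$, define
\[E_f(x)=\frac{\log x}{\sqrt x}\Big(\sum_{p\leq x}\lambda_f(p)+r\Li(x)\Big),\qquad
G_{f,T}(x)=\sum_{\lvert\gamma\rvert\leq T}b_f(\gamma)x^{i\gamma},\]
where
\[b_f(\gamma)=\begin{cases}
\ord_{s=1}L(f^{(2)},s)-2\ord_{s=\frac12}L(f,s)&\text{if }\gamma=0,\\[2pt]
-(\tfrac12+i\gamma)^{-1}\ord_{s=\frac12+i\gamma}L(f,s)&\text{if }\gamma\neq0.
\end{cases}\]
By \eqref{Eq orders}, we have $E=\sum_mc_mE_{f_m}$, the series converging absolutely and locally uniformly. Set
\[b(\gamma)=\sum_{m\geq0}c_mb_{f_m}(\gamma),\qquad G_T(x)=\sum_{\lvert\gamma\rvert\leq T}b(\gamma)x^{i\gamma}.\]
The last sum may have infinitely many terms.
The theorem will be deduced from the following approximation.

\begin{prop}\label{Prop approximation}
There is an absolute constant $C>0$ such that, under the hypotheses of Theorem~\ref{Th main}, for $T\geq3$ and $B_T=CK(\log T)^2$,
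\[\sum_{\lvert\gamma\rvert\leq T}\lvert b(\gamma)\rvert\leq B_T\qquad\text{and}\qquad
\limsup_{Y\to\infty}\M_Y\big(\lvert E-G_T\rvert^2\big)\leq\frac{B_T^2}{T}.\]
\end{prop}

We begin with one $L$-function.

\begin{prop}\label{Prop one function}
Let $L(f,\cdot)$ be an analytic $L$-function satisfying the Riemann Hypothesis, and let $T\geq3$. Then
\[\sup_{0<\delta\leq1}\lVert E_f\rVert_\delta\ll\log\q(f)\qquad\text{and}\qquad
\limsup_{\delta\to0}\lVert E_f-G_{f,T}\rVert_\delta\ll\log\q(f)\frac{\log T}{\sqrt T}.\]
\end{prop}

\begin{proof}
\emph{The transform and its poles.}
Let $\Lambda_f(p^k)=\sum_j\alpha_j(p)^k\log p$ and, for $\re s>1$,
\[P(s)=\sum_p\frac{\lambda_f(p)}{p^{s}}+r\int_2^\infty\frac{\diff x}{x^{s}\log x},\qquad
Q(s)=\sum_p\sum_{k\geq2}\frac{\Lambda_f(p^k)}{p^{ks}}.\]
Differentiating $P(s)/s=\int_1^\infty\big(\sum_{p\leq x}\lambda_f(p)+r\Li(x)\big)x^{-s-1}\diff x$, and using the Euler product, we find
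\begin{equation}\label{Eq transform}
\widehat{E_f}(s)=-\frac{P'(s)}{s}+\frac{P(s)}{s^2},\qquad
P'(s)=\frac{L'}{L}(f,s)-r\frac{2^{1-s}}{s-1}+Q(s).
\end{equation}
In $Q(s)$, the terms with $k$ odd converge absolutely for $\re s>\frac13$, and those with $k$ even add up to $-\frac{L'}{L}(f^{(2)},2s)$.
The two poles at $s=1$ in the formula for $P'$ cancel.
Hence, by \ref{Hyp second} and the Riemann Hypothesis, $-P'(s)/s$ is meromorphic on a neighbourhood of $\re s\geq\frac12$, its poles in this closed half-plane are simple and lie on the critical line, and its residue at $\frac12+i\gamma$ is $b_f(\gamma)$.
In particular $P$ and $\widehat{E_f}$ extend holomorphically to $\re s>\frac12$.

\smallskip
\emph{Mean squares on vertical lines.}
For $\delta\geq1$ we have trivially $P(s),P'(s)\ll d$.
We claim that for $0<\delta\leq1$ and $n\in\mathbf{Z}$,
\begin{equation}\label{Eq local}
\Big(\int_n^{n+1}\lvert P'(s)\rvert^2\diff t\Big)^{1/2}\ll\frac{\ell(n)}{\sqrt\delta},\qquad
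\Big(\int_n^{n+1}\lvert P(s)\rvert^2\diff t\Big)^{1/2}\ll\ell(n).
\end{equation}
Indeed, $(1-2^{1-s})/(s-1)=\int_1^2x^{-s}\diff x$ is bounded, so Lemma~\ref{Lem zeros} gives, for $n\leq t\leq n+1$,
\[\lvert P'(s)-Q(s)\rvert\leq\sum_{\lvert\im\rho-n-\frac12\rvert\leq1}\frac1{\lvert s-\rho\rvert}+O(\ell(n)).\]
The sum has $O(\ell(n))$ terms. As $\re\rho\leq\frac12$, each has norm at most $\sqrt{\pi/\delta}$ in $L^2(\diff t)$, by \eqref{Eq pole}.
To bound $Q$, note that
\[F(x)=\frac1{\sqrt x}\sum_{p^k\leq x,\ k\geq2}\Lambda_f(p^k)p^{-ikn}\]
is $O(d)$ by Chebyshev's bound, and that $\widehat F(s)=Q(s+in)/s$.
Keeping only the range $0\leq t\leq1$ in Lemma~\ref{Lem Plancherel}, we obtain $\delta\int_n^{n+1}\lvert Q(s)\rvert^2\diff t\ll d^2$.
This proves the first bound in \eqref{Eq local}.
The second follows from the first by Minkowski's inequality, since
\[P(s)=P(\tfrac32+it)-\int_\delta^1P'(\tfrac12+u+it)\diff u\qquad\text{and}\qquad\int_0^1\frac{\diff u}{\sqrt u}=2.\]
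We have $\lvert s\rvert\gg\lvert n\rvert+1$ for $n\leq t\leq n+1$. Summing over $n$ therefore gives, for $0<\delta\leq1$ and $U\geq0$,
\begin{align}
\delta\int_{\lvert t\rvert\geq U}\Big\lvert\frac{P'(s)}{s}\Big\rvert^2\diff t&\ll(\log\q(f))^2\,\frac{(\log(U+3))^2}{U+3},\label{Eq high}\\
\int_{\mathbf{R}}\Big\lvert\frac{P(s)}{s^2}\Big\rvert^2\diff t&\ll(\log\q(f))^2.\label{Eq negligible}
\end{align}
Taking $U=0$, and recalling the trivial bound for $\delta\geq1$, we see that Lemma~\ref{Lem Plancherel} applies to $E_f$ and yields the first assertion.

\smallskip
\emph{Removing the low poles.}
The transform $\widehat{G_{f,T}}(s)$ is the finite sum of the principal parts of $-P'(s)/s$ at its poles $\frac12+i\gamma$ with $\lvert\gamma\rvert\leq T$.
Choose $U>T$ so that no pole has $T<\lvert\gamma\rvert\leq U$.
Then $-P'(s)/s-\widehat{G_{f,T}}(s)$ is holomorphic, hence bounded, on the compact rectangle $\frac12\leq\re s\leq\frac32$, $\lvert t\rvert\leq U$.
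For $\lvert t\rvert\geq U$ we have $\widehat{G_{f,T}}(s)\ll_{f,T,U}1/\lvert t\rvert$.
Together with \eqref{Eq transform} and \eqref{Eq negligible}, this shows that for $0<\delta\leq1$,
\[\int_{\mathbf{R}}\big\lvert\widehat{E_f}(s)-\widehat{G_{f,T}}(s)\big\rvert^2\diff t\leq2\int_{\lvert t\rvert\geq U}\Big\lvert\frac{P'(s)}{s}\Big\rvert^2\diff t+O_{f,T,U}(1).\]
Multiply by $\delta/\pi$ and let $\delta\to0$. The second assertion follows from Lemma~\ref{Lem Plancherel} and \eqref{Eq high}.
\end{proof}

Summing over the family is now a matter of dominated convergence.

\begin{proof}[Proof of Proposition~\ref{Prop approximation}]
By \eqref{Eq orders} and the count of zeros in Lemma~\ref{Lem zeros},
\begin{equation}\label{Eq coefficients}
\sum_{\lvert\gamma\rvert\leq T}\lvert b_f(\gamma)\rvert\ll\sum_{0\leq n\leq T}\frac{\ell(n)}{n+1}\ll\log\q(f)\,(\log T)^2.
\end{equation}
This gives the first bound, and shows that $G_T=\sum_mc_mG_{f_m,T}$. Thus
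\[\lVert E-G_T\rVert_\delta\leq\sum_{m\geq0}\lvert c_m\rvert\,\lVert E_{f_m}-G_{f_m,T}\rVert_\delta.\]
By Proposition~\ref{Prop one function} and \eqref{Eq coefficients}, the $m$-th term is $O_T(\lvert c_m\rvert\log\q(f_m))$ uniformly for $0<\delta\leq1$.
We may therefore take the upper limit as $\delta\to0$ term by term, and we get $\limsup_{\delta\to0}\lVert E-G_T\rVert_\delta\ll K(\log T)/\sqrt T$.
We conclude by \eqref{Eq Abel}.
\end{proof}

It remains to pass to the distribution.

\begin{proof}[Proof of Theorem~\ref{Th main}]
As the $L$-functions are real, $b(-\gamma)=\overline{b(\gamma)}$, so $G_T$ takes its values in $[-B_T,B_T]$.
Every power of $G_T(e^y)$ is an absolutely convergent trigonometric series, so its average over $[0,Y]$ tends to its constant term. In particular
\begin{equation}\label{Eq moments}
\M_Y(G_T)\to b(0),\qquad\M_Y(G_T^2)\to\sum_{\lvert\gamma\rvert\leq T}\lvert b(\gamma)\rvert^2\qquad(Y\to\infty).
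\end{equation}
Let $g$ be bounded and Lipschitz.
Approximating $g$ uniformly by polynomials on $[-B_T,B_T]$, we see that $\M_Y(g\circ G_T)$ converges.
By Proposition~\ref{Prop approximation} and the Cauchy--Schwarz inequality,
\[\limsup_{Y\to\infty}\,\lvert\M_Y(g\circ E)-\M_Y(g\circ G_T)\rvert\ll_gB_T/\sqrt T,\]
which tends to $0$ as $T\to\infty$. Hence $\M_Y(g\circ E)$ converges too.

Let $\mu_Y$ be the law of $E(e^y)$ for $y$ uniform in $[0,Y]$; it has compact support.
Wherever $\lvert E\rvert>2B_T$ we have $\lvert E\rvert\leq2\lvert E-G_T\rvert$, so
\begin{equation}\label{Eq uniform}
\limsup_{Y\to\infty}\int_{\lvert u\rvert>2B_T}u^2\diff\mu_Y(u)\leq\frac{4B_T^2}{T}.
\end{equation}
Thus the sequence $\mu_1,\mu_2,\dots$ is tight, and $u^2$ is uniformly integrable with respect to it.
By Helly's theorem a subsequence converges weakly to a probability measure $\mu$, and by uniform integrability the first two moments converge along it to those of $\mu$, which are finite (see \cite[\S25]{Billingsley}).
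Since $\int g\diff\mu_Y=\M_Y(g\circ E)$ converges, its limit is $\int g\diff\mu$. So $\mu$ is the limiting logarithmic distribution of $E$.

By Proposition~\ref{Prop approximation}, \eqref{Eq moments} and the triangle inequality, both
\[\Big\lvert\int u\diff\mu-b(0)\Big\rvert\qquad\text{and}\qquad
\Big\lvert\Big(\int u^2\diff\mu\Big)^{1/2}-\Big(\sum_{\lvert\gamma\rvert\leq T}\lvert b(\gamma)\rvert^2\Big)^{1/2}\Big\rvert\]
are at most $B_T/\sqrt T$.
Letting $T\to\infty$ gives $\mathbb{E}(\mu)=b(0)$ and $\Var(\mu)=2\sum_{\gamma>0}\lvert b(\gamma)\rvert^2$, which are the stated values.

Finally, the set $\lbrace\lvert u\rvert>2B_T\rbrace$ is open, so \eqref{Eq uniform} and weak convergence show that its $\mu$-measure is at most $1/T$.
Given $R>0$, take $T=\exp\sqrt{R/(2CK)}$.
If $T\geq3$, then $2B_T=R$ and $\mu(\mathbf{R}\smallsetminus[-R,R])\leq1/T$.
If $T<3$, this measure is trivially at most $3/T$.
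This is the tail bound, with $a=(2C)^{-1/2}$.
\end{proof}

\appendix
\section{The ramified primes}\label{App ramified}

Suppose that no bound is imposed in \ref{Hyp Euler} when $p\mid q(f)$.
We check that Theorem~\ref{Th main} still holds with $K=\sum_m\lvert c_m\rvert d_m\log\q(f_m)$, the quantity assumed finite in \cite{Devin21}.

First, \ref{Hyp second} forces $\lvert\alpha_j(p)\rvert<\sqrt p$.
Otherwise the function $L^*(s)$, obtained by deleting the ramified factors of $L(f^{(2)},s)$, would have infinitely many zeros in $\re s\geq1$, necessarily on the line $\re s=1$.
Write $-(L^*)'(s)/L^*(s)=\sum_nw(n)\Lambda(n)n^{-s}$, where $\Lambda$ is von Mangoldt's function and $\lvert w(n)\rvert\leq d$.
For the weights $\eta\Lambda(n)n^{-1-\eta}$, the functions $n\mapsto n^{it}$ become orthonormal as $\eta\to0^+$, because $\zeta$ has no zero on $\re s=1$.
The inner product of $w$ with $n^{it}$ tends to $-\ord_{s=1+it}L^*(s)$.
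By Bessel's inequality $L^*$ has at most $d^2$ zeros on this line, a contradiction.

It follows that the ramified part of $Q$ converges absolutely in an open half-plane containing the critical line, and that
\[\sum_{p\mid q(f)}\ \sum_{p^k\leq x}\lvert\Lambda_f(p^k)\rvert\ll d\sqrt x\log q(f).\]
Neither \eqref{Eq orders} nor Lemma~\ref{Lem zeros} is affected.
In the proof of Proposition~\ref{Prop one function}, the bounds $O(d)$ for $F$, and for $P$ and $P'$ when $\delta\geq1$, become $O(d\log\q(f))$.
The estimates of that proposition are thus multiplied by $d$, and the rest of the proof is unchanged.

\begin{thebibliography}{BHU26}

\bibitem[ANS14]{ANS}
A.~Akbary, N.~Ng, and M.~Shahabi, \emph{Limiting distributions of the classical error terms of prime number theory}, Q. J. Math. \textbf{65} (2014), 743--780.

\bibitem[BHU26]{BHU}
A.~Bailleul, M.~Hayani, and T.~Untrau, \emph{A Wasserstein metric approach to generalized Skewes' numbers. I. Prime number races}, arXiv:2603.20093.

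\bibitem[Bil95]{Billingsley}
P.~Billingsley, \emph{Probability and measure}, 3rd ed., Wiley, 1995.

\bibitem[Cra22]{Cramer}
H.~Cram\'er, \emph{Ein Mittelwertsatz in der Primzahltheorie}, Math. Z. \textbf{12} (1922), 147--153.

\bibitem[Dev20]{Devin20}
L.~Devin, \emph{Chebyshev's bias for analytic $L$-functions}, Math. Proc. Cambridge Philos. Soc. \textbf{169} (2020), 103--140.

\bibitem[Dev21]{Devin21}
L.~Devin, \emph{Discrepancies in the distribution of Gaussian primes}, arXiv:2105.02492.

\bibitem[Hec20]{Hecke}
E.~Hecke, \emph{Eine neue Art von Zetafunktionen und ihre Beziehungen zur Verteilung der Primzahlen. II}, Math. Z. \textbf{6} (1920), 11--51.

\bibitem[IK04]{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, 2004.

\bibitem[MV07]{MV}
H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.

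\bibitem[Ng25]{Ng}
N.~Ng, \emph{Prime number error terms}, arXiv:2505.11295.

\bibitem[RS94]{RS}
M.~Rubinstein and P.~Sarnak, \emph{Chebyshev's bias}, Experiment. Math. \textbf{3} (1994), 173--197.

\bibitem[Rud87]{Rudin}
W.~Rudin, \emph{Real and complex analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem[Sar07]{Sarnak}
P.~Sarnak, \emph{Letter to Barry Mazur on ``Chebyshev's bias'' for $\tau(p)$}, 2007.

\bibitem[Sel43]{Selberg}
A.~Selberg, \emph{On the normal density of primes in small intervals, and the difference between consecutive primes}, Arch. Math. Naturvid. \textbf{47} (1943), 87--105.

\bibitem[Win41]{Wintner}
A.~Wintner, \emph{On the distribution function of the remainder term of the prime number theorem}, Amer. J. Math. \textbf{63} (1941), 233--248.

\end{thebibliography}

\end{document}
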